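\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathrm{F}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\CCu}{\mathbf{Cu}}
\newcommand{\Lsc}{\mathrm{Lsc}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The dual of the cone of functionals]{The dual of the cone of functionals on a Cuntz semigroup: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an ordered semigroup in the category $\CCu$ with almost algebraic order. Robert's theorem that the realification $S_\R$ equals the dual $\LL(\F(S))$ of the cone of functionals on $S$ is given a short, self-contained proof. Two separations of convex sets in $\R^n$ replace the ideals, measures and weakly complete cones of the original argument. As a by-product, $S_\R$ contains every lower semicontinuous linear function on $\F(S)$ when $S$ has a countable dense subset. An example shows that almost algebraic order cannot be omitted from the theorem.
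\end{abstract}

\maketitle

\section{Introduction}
The Cuntz semigroup originates in the study of dimension functions on C*-algebras \cite{cuntz}, and since the work of Coward, Elliott and Ivanescu \cite{cei} it can be treated axiomatically, as an object of the category $\CCu$. Each object $S$ has a compact cone of functionals $\F(S)$. Two semigroups of functions on this cone are of interest. The first, $\LL(\F(S))$, was defined by Elliott, Robert and Santiago \cite{ers} in terms of the topological cone alone. The second, the realification $S_\R$, is generated by the evaluations $\hat s(\lambda)=\lambda(s)$ under rational multiples and increasing sequential suprema. Robert proved in \cite[Theorem 3.2.1]{robert} that
\[
S_\R=\LL(\F(S))
\]
whenever $S$ has almost algebraic order. The refinement and lattice theorems of \cite{robert}, as well as its computation of $\Cu(A\otimes\mathcal R)$, rest on this equality. Here we give an elementary proof of it under the same hypotheses.

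The difficult inclusion is $\LL(\F(S))\subseteq S_\R$. The proof in \cite{robert}, modelled on \cite[Theorem 5.7]{ers}, is the only earlier one that we know. It passes to a cancellative subcone of $\F(S)$ attached to an ideal, identifies the topology of this subcone with a weak topology, and invokes Choquet's theory of weakly complete cones. The Hahn--Banach theorem, the Riesz representation theorem and the Jordan decomposition then yield a uniform approximation, whose error has to be absorbed in a final step. We need none of these steps. We show directly that a function $\hat s/n$ fits between any two consecutive terms of a sequence defining an element of $\LL(\F(S))$. Compactness reduces this to a question about finitely many evaluations, which is settled by separating a convex set from an orthant in $\R^n$, twice.

The reduction to finite dimensions comes from domain theory. Our first separation adapts the proof of the main theorem of Keimel's paper \cite{keimel-duality}, which develops an idea of Goubault-Larrecq \cite{goubault}. The connection with Cuntz semigroups is made in \cite{keimel-cuntz}, and Cantier \cite{cantier} has applied Keimel's theorem to cones of traces. That theorem writes a function as a pointwise supremum of evaluations, but it does not produce an increasing family. Our second separation, an argument of the kind used for minimax theorems \cite{fan}, supplies what is missing. Other separation theorems for $\F(S)$, not used here, are found in \cite[Appendix A]{aprt}. The preliminary lemmas and the easier inclusion follow \cite{ers} and \cite{robert}. We prove them too, so that the theorem depends on no result from those papers.

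Section \ref{prelims} collects the basic facts about functionals. Section \ref{SR} contains the proof of the theorem, whose main step is Proposition \ref{separation}. Section \ref{further}, which is not needed for the proof, compares $S_\R$ with the set of all lower semicontinuous linear functions and shows that the theorem fails without almost algebraic order.

\section{Preliminaries on semigroups and functionals}\label{prelims}
All ordered semigroups are abelian monoids with a translation invariant partial order in which $0$ is the least element. Ordered semigroup maps are additive, order preserving, and send $0$ to $0$.

\subsection{The axioms}
We write $s\ll t$ if every increasing sequence whose supremum dominates $t$ has a term that dominates $s$. A sequence $(s_n)$ is rapidly increasing if $s_n\ll s_{n+1}$ for all $n$. Consider the following conditions on an ordered semigroup $S$.
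\begin{enumerate}
\item[\textbf{O1.}] Suprema of increasing sequences exist.
\item[\textbf{O2.}] Each element is the supremum of a rapidly increasing sequence.
\item[\textbf{O3.}] $s'\ll s$ and $t'\ll t$ imply $s'+t'\ll s+t$.
\item[\textbf{O4.}] $\sup_n(s_n+t_n)=\sup_n s_n+\sup_n t_n$ for increasing sequences $(s_n)$, $(t_n)$.
\item[\textbf{O5.}] Whenever $s'\ll s\leq t$, some $r\in S$ satisfies $s'+r\leq t\leq s+r$.
\end{enumerate}
Axioms O1--O4 define the objects of $\CCu$, and O5 is almost algebraic order. Except in Subsection \ref{noO5}, $S$ is assumed to satisfy O1--O5. By O2, the relation $\ll$ interpolates: if $s\ll t$ then $s\ll r\ll t$ for some $r$.

\subsection{The cone $\F(S)$}
A functional on $S$ is an ordered semigroup map $S\to[0,\infty]$ that preserves suprema of increasing sequences. The set $\F(S)$ of functionals carries the pointwise order, addition, and multiplication by scalars in $(0,\infty)$. In its topology, $\lambda_i\to\lambda$ means that
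\begin{equation}\label{topology}
\limsup_i\lambda_i(s')\leq\lambda(s)\leq\liminf_i\lambda_i(s)
\quad\text{whenever } s'\ll s.
\end{equation}
A subset of $\F(S)$ is convex if it is closed under the maps $(\lambda,\mu)\mapsto t\lambda+(1-t)\mu$, for $0<t<1$. These maps are continuous by \eqref{topology}, so the closure of a convex set is convex.

The first lemma is from \cite[Lemma 4.7 and Theorem 4.8]{ers}.

\begin{lemma}\label{compact}
\emph{(i)} If $\alpha\colon S\to[0,\infty]$ is an ordered semigroup map, then $\tilde\alpha(s):=\sup_{s'\ll s}\alpha(s')$ is a functional.

\emph{(ii)} $\F(S)$ is compact and Hausdorff.
\end{lemma}

\begin{proof}
(i) Clearly $\tilde\alpha$ preserves $0$ and the order. We have $\tilde\alpha(s)=\sup_n\alpha(s_n)$ for any rapidly increasing $(s_n)$ with supremum $s$, so $\tilde\alpha$ is additive by O3 and O4. If $(t_n)$ is increasing and $s'\ll\sup_n t_n$, then $s'\ll t_n$ for some $n$, by interpolation. Hence $\tilde\alpha$ preserves suprema.

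(ii) By Tychonoff's theorem, any net in $\F(S)$ has a subnet converging pointwise to an ordered semigroup map $\alpha$. Since $\alpha(s')\leq\tilde\alpha(s)\leq\alpha(s)$ for $s'\ll s$, the subnet converges to $\tilde\alpha$ in $\F(S)$. Any two limits $\lambda,\mu$ of a net satisfy $\lambda(s')\leq\mu(s)$ for $s'\ll s$. So $\lambda\leq\mu$, and $\lambda=\mu$ by symmetry.
\end{proof}

Let $\Lsc(\F(S))$ be the set of lower semicontinuous functions $\F(S)\to[0,\infty]$ that are linear, i.e., additive, homogeneous, and zero at $0$. It is closed under pointwise suprema of increasing sequences, and it contains $\hat s\colon\lambda\mapsto\lambda(s)$ for each $s\in S$. For $f\in\Lsc(\F(S))$ put
\[
U(f):=\{\lambda\in\F(S)\mid f(\lambda)>1\}.
\]
This set is open and convex, and its complement is compact and convex. By homogeneity,
\begin{equation}\label{level}
f\leq g\iff U(f)\subseteq U(g).
\end{equation}

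Axiom O5 enters only through the next lemma, whose proof is that of \cite[Proposition 2.2.3]{robert}.

\begin{lemma}\label{monotone}
If $g\in\Lsc(\F(S))$ and $\lambda\leq\mu$ in $\F(S)$, then $g(\lambda)\leq g(\mu)$.
\end{lemma}

\begin{proof}
Put $\gamma(s)=\mu(s)-\lambda(s)$ when $\mu(s)<\infty$, and $\gamma(s)=\infty$ otherwise. Then $\gamma$ is additive and $\lambda+\gamma=\mu$. Suppose that $s'\ll s\leq t$ and $\mu(t)<\infty$. With $r$ as in O5,
\[
\gamma(t)\geq\mu(s'+r)-\lambda(s+r)\geq\mu(s')-\lambda(s),
\]
all terms being finite. The supremum over $s'$ gives $\gamma(t)\geq\gamma(s)$. So $\gamma$ is order preserving, and $\tilde\gamma\in\F(S)$. Evaluating $\lambda+\gamma=\mu$ along rapidly increasing sequences, we get $\lambda+\tilde\gamma=\mu$. Thus $g(\mu)=g(\lambda)+g(\tilde\gamma)\geq g(\lambda)$.
\end{proof}

\section{The semigroups $S_\R$ and $\LL(\F(S))$}\label{SR}

\subsection{Definitions and the first inclusion}
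Let
\[
S_\Q:=\{\hat s/n\mid s\in S,\ n=1,2,\dots\}\subseteq\Lsc(\F(S)).
\]
This set is closed under sums and positive rational multiples. The realification $S_\R$ consists of the pointwise suprema of increasing sequences in $S_\Q$.

For $f,g\in\Lsc(\F(S))$, the relation $f\lhd g$ means that $f\leq(1-\epsilon)g$ for some $\epsilon\in(0,1)$ and that $f$ is continuous at every point where $g$ is finite. Note that $f\lhd g\leq h$ implies $f\lhd h$. The set $\LL(\F(S))$ consists of the pointwise suprema of sequences $f_1\lhd f_2\lhd\cdots$ in $\Lsc(\F(S))$.

\begin{lemma}[cf.\ {\cite[Proposition 5.1]{ers}}]\label{closure}
Let $f\lhd g$. Then $\overline{U(f)}\subseteq U(g)$. If $g$ is the supremum of an increasing sequence $(g_m)$ in $\Lsc(\F(S))$, then $f\leq g_m$ for all large $m$.
\end{lemma}

\begin{proof}
If $\lambda\in\overline{U(f)}$ and $g(\lambda)\leq1$, then $f$ is continuous at $\lambda$, and we reach the contradiction $1\leq f(\lambda)\leq1-\epsilon$. For the second claim, the increasing open sets $U(g_m)$ cover the compact set $\overline{U(f)}$. So one of them contains it, and \eqref{level} applies.
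\end{proof}

The averaging in the next proof is taken from \cite[Proposition 3.1.6]{robert}. We carry it out in $S$, so that nothing has to be known about $S_\R$ beforehand.

\begin{proposition}\label{easy}
$S_\R\subseteq\LL(\F(S))$.
\end{proposition}

\begin{proof}
Let $a\ll b$ in $S$. By interpolation, there are $a_r\in S$, for dyadic $r\in[0,1]$, with $a_0=a$ and $a_r\ll a_{r'}\ll b$ for $r<r'$. For $N=2,4,8,\dots$ form the Riemann sums
\[
l_N=\frac1N\sum_{k=0}^{N-1}\hat a_{k/N},\qquad
u_N=\frac1N\sum_{k=1}^{N}\hat a_{k/N}.
\]
The $l_N$ increase, the $u_N$ decrease, and $l_N\leq u_N$. So $l:=\sup_N l_N$ lies in $\Lsc(\F(S))$ and $\hat a\leq l\leq u_N\leq\hat b$. If $\lambda_i\to\lambda$, then \eqref{topology}, applied to each term of $u_N$, gives
\[
\limsup_i l(\lambda_i)\leq\frac1N\Big(\sum_{k=2}^{N}\lambda(a_{k/N})+\lambda(b)\Big)
\leq l(\lambda)+\frac2N\lambda(b).
\]
Hence $l$ is continuous at every point where $\hat b$ is finite.

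Now let $s$ be the supremum of a rapidly increasing sequence $(s_k)$. The pairs $s_k\ll s_{k+1}$ yield functions $g_k$ with $\hat s_k\leq g_k\leq\hat s_{k+1}\leq g_{k+1}$ and with $g_k$ continuous wherever $g_{k+1}$ is finite. The sequence $(\frac{k}{k+1}g_k)$ is $\lhd$-increasing with supremum $\hat s$. It follows that $S_\Q\subseteq\LL(\F(S))$.

Finally, let $(x_i)$ be increasing in $S_\Q$, and write $x_i=\sup_k f_{i,k}$ with $f_{i,k}\lhd f_{i,k+1}$. We have $f_{j,k}\lhd x_{i+1}$ for all $j\leq i$ and all $k$. By Lemma \ref{closure}, we can choose $h_i=f_{i,k_i}$ recursively so that $h_{i+1}$ dominates $f_{i,k_i+1}$ and $f_{1,i},\dots,f_{i,i}$. Then $h_i\lhd h_{i+1}$ and $\sup_i h_i=\sup_i x_i$.
\end{proof}

\subsection{The duality theorem}

\begin{theorem}[{\cite[Theorem 3.2.1]{robert}}]\label{main}
If the ordered semigroup $S$ satisfies \emph{O1--O5}, then $S_\R=\LL(\F(S))$.
\end{theorem}

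We prepare the proof with a standard fact about $\R^n$. A probability vector is a vector with non-negative entries that add up to $1$.

\begin{lemma}\label{orthant}
Let $A\subseteq\R^n$ be convex and let $c\in\R$.
\begin{enumerate}[\upshape (i)]
\item If $\min_i a_i\leq c$ for all $a\in A$, then there is a probability vector $t$ such that $t\cdot a\leq c$ for all $a\in A$.
\item If $\max_i a_i\geq c$ for all $a\in A$, then there is a probability vector $t$ such that $t\cdot a\geq c$ for all $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $A\neq\varnothing$. The convex sets $A$ and $(c,\infty)^n$ are disjoint, so a hyperplane separates them: there is $t\neq0$ with $t\cdot a\leq t\cdot v$ for all $a\in A$ and $v\in(c,\infty)^n$. Letting $v_i\to\infty$ shows that $t_i\geq0$. Normalize $t$ and let $v\to(c,\dots,c)$.

(ii) Apply (i) to $-A$ and $-c$.
\end{proof}

\begin{proposition}\label{separation}
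Let $g\in\Lsc(\F(S))$ and let $K\subseteq U(g)$ be compact and convex. Then there exists $z\in S_\Q$ such that $z\leq g$ and $K\subseteq U(z)$.
\end{proposition}

\begin{proof}
\emph{Suppose first that $K=\{\lambda\}$.} Let $C=\{\mu\in\F(S)\mid g(\mu)\leq1\}$. If $\mu\in C$ then $\lambda\not\leq\mu$, by Lemma \ref{monotone}. So there are $s'\ll s$ and a rational $q$ with $\mu(s)<q<\lambda(s')$. The function $\widehat{s'}/q\in S_\Q$ exceeds $1$ at $\lambda$ and, by \eqref{topology}, is less than $1$ on a neighbourhood of $\mu$. Since $C$ is compact, we obtain $x_1,\dots,x_n\in S_\Q$ such that
\[
x_i(\lambda)>1\text{ for all }i,\qquad \min_i x_i<1\text{ on }C.
\]
Let $t$ be given by Lemma \ref{orthant} (i) for $c=1$ and the convex set
\[
A=\{a\in\R^n\mid\text{there is $\mu\in C$ with $a_i\leq x_i(\mu)$ for all $i$}\}.
\]
Put $y=\sum_{t_i>0}t_ix_i$, so that $y(\lambda)>1$. For $\mu\in C$, taking $a_i=\min(x_i(\mu),N)$ and letting $N\to\infty$ gives $y(\mu)\leq1$. Thus $y\leq g$, by \eqref{level}. Replacing the non-zero $t_i$ by slightly smaller rationals, we get the required element of $S_\Q$.

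\emph{Now let $K$ be arbitrary.} We may assume that $K\neq\varnothing$. By the first case and compactness, there are $y_1,\dots,y_m\in S_\Q$ such that
\[
y_j\leq g\text{ for all }j,\qquad \max_j y_j>1\text{ on }K.
\]
Being lower semicontinuous, $\max_j y_j$ is bounded below on $K$ by a real number $c>1$. Let $t$ be given by Lemma \ref{orthant} (ii) for this $c$ and the convex set
\[
B=\{(y_1(\lambda),\dots,y_m(\lambda))\mid\lambda\in K\}\cap\R^m.
\]
Choose rationals $r_j>t_j/c$ with $\sum_j r_j\leq1$, and put $z=\sum_j r_jy_j$. Then $z\in S_\Q$ and $z\leq g$. Let $\lambda\in K$. If some $y_j(\lambda)$ is infinite then so is $z(\lambda)$, because $r_j>0$. Otherwise $b=(y_j(\lambda))_j$ is a non-zero vector in $B$, and $z(\lambda)>(t\cdot b)/c\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One inclusion is Proposition \ref{easy}. For the other, let $f=\sup_n f_n$ with $f_n\lhd f_{n+1}$ in $\Lsc(\F(S))$. By Lemma \ref{closure}, the compact convex set $\overline{U(f_n)}$ is contained in $U(f_{n+1})$. Proposition \ref{separation} and \eqref{level} give $z_n\in S_\Q$ with
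\[
f_n\leq z_n\leq f_{n+1}.
\]
The sequence $(z_n)$ increases to $f$, so $f\in S_\R$.
\end{proof}

\section{Further remarks}\label{further}

\subsection{Arbitrary lower semicontinuous linear functions}
Proposition \ref{separation} holds for every $g\in\Lsc(\F(S))$, and so it gives more than Theorem \ref{main}. The $\sigma$-compactness condition below comes from Moodie and Robert \cite{moodie-robert}, who use it in their duality for cones with an abundance of compact idempotents. A subset of $S$ is dense if each element of $S$ is the supremum of a rapidly increasing sequence from that subset.

\begin{corollary}\label{all}
A function $g\in\Lsc(\F(S))$ belongs to $S_\R$ if and only if $U(g)$ is $\sigma$-compact. If $S$ has a countable dense subset, then $S_\R=\Lsc(\F(S))$.
\end{corollary}

\begin{proof}
If $g\in S_\R$, then $g=\sup_n g_n$ with $g_n\lhd g_{n+1}$, and $U(g)=\bigcup_n\overline{U(g_n)}$ by Lemma \ref{closure}.

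Now let $g\in\Lsc(\F(S))$ be arbitrary, and put
\[
D=\{\theta\,\widehat{s'}/n\mid\theta\in\Q\cap(0,1),\ s'\ll s,\ \hat s/n\leq g\}.
\]
Each element of $S_\Q$ below $g$ is the supremum of an increasing sequence in $D$. So, by compactness of $K$, the element $z$ in Proposition \ref{separation} can be taken in $D$. In particular, $U(g)=\bigcup_{x\in D}U(x)$.

We claim that $D$ is upward directed. Let $x,y\in D$. By \eqref{topology}, there is $\theta\in(0,1)$ such that $\limsup_i x(\lambda_i)$ and $\limsup_i y(\lambda_i)$ are at most $\theta g(\lambda)$ whenever $\lambda_i\to\lambda$. The set
\[
V=\{\lambda+\mu\mid x(\lambda)+y(\mu)>1\}
\]
is convex and contains $U(x)\cup U(y)$. By Lemma \ref{compact} (ii) and the continuity of addition, each point of $\overline V$ has the form $\lambda+\mu$, where $\lambda_i\to\lambda$, $\mu_i\to\mu$ and $x(\lambda_i)+y(\mu_i)>1$. Then $\theta g(\lambda+\mu)\geq1$. Hence $\overline V\subseteq U(g)$, and there is $z\in D$ with $\overline V\subseteq U(z)$. By \eqref{level}, $z$ dominates $x$ and $y$.

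If $U(g)$ is $\sigma$-compact, countably many of the sets $U(x)$, $x\in D$, cover it. The same holds if $S$ has a countable dense subset, since $s'$ can be enlarged to an element $s''\ll s$ of that subset. In either case, directedness gives an increasing sequence $(x_k)$ in $D$ with $\bigcup_kU(x_k)=U(g)$. So $g=\sup_kx_k\in S_\R$.
\end{proof}

If $A$ is a separable C*-algebra, then $\Cu(A)$ satisfies O1--O5 and has a countable dense subset \cite[Proposition 5.1.1]{robert}, and $\F(\Cu(A))$ is the topological cone of lower semicontinuous 2-quasitraces on $A$ \cite[Theorem 4.4]{ers}. Thus $\LL$ and $\Lsc$ agree on this cone. Robert asked whether they agree on the cone of lower semicontinuous traces; see \cite{cantier} for the question and for several positive cases. Corollary \ref{all} gives a positive answer for every separable $A$ whose lower semicontinuous 2-quasitraces are traces.

\subsection{The role of almost algebraic order}\label{noO5}
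Antoine, Perera and Thiel ask in \cite[Problem 7.6.8]{apt} whether $S_\R=\LL(\F(S))$ holds under O1--O4 alone. It does not. Let
\[
P=\{(a,b)\in\Z^2\mid 0\leq a\leq2b,\ 0\leq b\leq2a\},\qquad S=P\cup\{\infty\},
\]
with coordinatewise addition and order on $P$, and with $\infty$ largest and absorbing. An increasing sequence in $P$ is either eventually constant or tends to infinity in both coordinates. Hence $s\ll t$ exactly when $s\in P$ and $s\leq t$, and O1--O4 follow.

Let $u=(1,1)$ and $v=(2,1)$. Then $\hat u\leq\hat v$, and both functions are continuous by \eqref{topology}. Define $f=2\hat v-\hat u$ where $\hat v$ is finite, and $f=\infty$ elsewhere. This function is linear and, since $f\geq\hat v$, it is continuous everywhere. So $f=\sup_k\frac{k}{k+1}f$ belongs to $\LL(\F(S))$. The functionals given by $\lambda(a,b)=a$ and $\mu(a,b)=2b$ satisfy $\lambda\leq\mu$, whereas $f(\lambda)=3$ and $f(\mu)=2$. Every element of $S_\R$ is order preserving, so $f\notin S_\R$.

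\end{document}
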